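\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\cG}{\mathcal G}
\newcommand{\Z}{\mathbb Z}

\title{A short, self-contained proof of the optimal $\chi$-bound\\ for $(P_7,C_4,C_5)$-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Huang proved that every $(P_7,C_4,C_5)$-free graph satisfies $\chi\le\lceil 11\omega/9\rceil$, using a decomposition theorem of Cameron, Huang, Penev and Sivaraman followed by a long case analysis. We give a short proof from first principles that needs neither. A minimal counterexample is a circular interval graph with $n\le 11\omega/3$ vertices, and cutting the circle into three nearly equal arcs colours it with $\lceil n/3\rceil$ colours.
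\end{abstract}

\section{Introduction}

Let $\cG$ be the class of finite simple graphs with no induced $P_7$ (the seven-vertex path), $C_4$ or $C_5$. We write $\chi$, $\omega$ and $\alpha$ for the chromatic, clique and stability numbers.

\begin{theorem}[Huang \cite{H}]\label{main}
Every $G\in\cG$ satisfies $\chi(G)\le\lceil\frac{11}{9}\omega(G)\rceil$.
\end{theorem}

\paragraph{Previous work.}
In a fifty-page paper, Cameron, Huang, Penev and Sivaraman \cite{CHPS} described the graphs in $\cG$ with no clique cutset in terms of five families: 7-bracelets, thickened emeralds, lanterns, 6-wreaths and 6-crowns. They deduced that $\chi\le\frac32\omega$, and gave examples showing that the ratio $11/9$ cannot be lowered.

Huang's proof of Theorem~\ref{main} starts from that decomposition. It colours 7-bracelets using K\"onig's matching theorem. It colours thickened emeralds by working through blowups of a sequence of smaller graphs, with further case analyses for $\omega\in\{3,4,7,8,9,13\}$. In the arXiv version this takes thirteen lemmas beyond the quoted results. I know of no other proof. The recent bound $\lceil 5\omega/4\rceil$ of Huang, Zhou and Chang \cite{HZC} concerns the different class of $(P_7,C_4,C_6)$-free graphs.

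\paragraph{What is new.}
The contribution is the proof, which replaces both the decomposition and the colouring analysis. It quotes no theorem; in particular it does not use the Strong Perfect Graph Theorem. It treats all values of $\omega$ alike, and has three parts.
\begin{enumerate}
\item Without an induced $C_7$, an argument about walks gives $\chi=\omega$ (Section~\ref{six}).
\item With an induced $C_7$, after the usual reductions, the vertices can be sorted around a circle so that every edge spans a clique (Section~\ref{seven}).
\item For such a graph on $n$ vertices, $n\le 11\omega/3$, and either a stable set meets all maximum cliques or $\chi\le\lceil n/3\rceil$ (Section~\ref{circle}).
\end{enumerate}

\paragraph{Sources of ideas.}
The statements in the first two parts can also be derived from \cite{CHPS}, where, as I recall, circular-arc representations are used for the colouring algorithm. Deleting a stable set that meets all maximum cliques is a standard reduction, also used in \cite{H}. The first paragraph of the proof of Proposition~\ref{perfect} is a special case of Chv\'atal's star-cutset argument \cite{C}. Periodic orbits like the one in Lemma~\ref{count} are used in the study of cyclic graphs \cite{AAM}. The colouring in Lemma~\ref{colour} is the usual colouring of a power of a cycle; see \cite{NK,OBB} for general results on colouring proper circular-arc graphs.

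\paragraph{Conventions.}
We write $u\sim v$ for adjacency, and $N(v)$ and $N[v]$ for the open and closed neighbourhoods. A vertex is \emph{universal} if it is adjacent to all others. A \emph{clique cutset} is a possibly empty clique whose deletion leaves a disconnected graph. A \emph{hole} is an induced cycle of length at least four.

In a graph of $\cG$, every hole has length $6$ or $7$. Also, two distinct vertices with two nonadjacent common neighbours are adjacent, since there is no $C_4$.

\begin{lemma}\label{hole}
Let $C$ be a hole of $G\in\cG$ and let $v\notin C$. Either $v$ is adjacent to all of $C$, or its neighbours on $C$ are consecutive and number at most $|C|-3$.
\end{lemma}

\begin{proof}
We may assume that $v$ has both a neighbour and a non-neighbour on $C$. A maximal run of non-neighbours has at least three vertices, since otherwise it forms a $C_4$ or $C_5$ with $v$ and the two vertices bordering it. As $|C|\le7$, there is only one such run.
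\end{proof}

\section{Graphs without a 7-hole}\label{six}

\begin{proposition}\label{perfect}
If $G\in\cG$ has no 7-hole, then $\chi(G)=\omega(G)$.
\end{proposition}

\begin{proof}
Use induction on $|V(G)|$, and put $\omega=\omega(G)$. Suppose that $N[u]\subseteq N[v]$ for some edge $uv$. Colour $G-u$ with $\omega$ colours, and let $S$ be the colour class of $v$. A maximum clique of $G$ either contains $u$, and hence $v$, or receives all $\omega$ colours. In both cases it meets $S$. Thus $\chi(G)\le1+\chi(G-S)\le\omega$.

So assume that $N(u)\setminus N[v]\ne\emptyset$ whenever $u\sim v$. We show that $G$ has no triangle. Since it has no odd hole, it is then bipartite, and we are done.

Call a walk $p_1p_2\dots p_k$ \emph{taut} if $p_{i+2}\notin N[p_i]$ for all $i$. By our assumption, every taut walk with an edge extends at either end to a longer taut walk. As there is no $C_4$ or $C_5$, a taut walk with at most five vertices is an induced path. As there is no $P_7$ or $C_7$,
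\begin{equation}\label{taut}
\text{every taut walk $p_1\dots p_7$ has $p_1\sim p_6$ or $p_2\sim p_7$.}
\end{equation}
Consequently every induced path with two to five vertices lies on a 6-hole: extend it to a taut walk $p_1\dots p_7$ in which it is part of $p_2\dots p_6$.

\medskip\noindent\emph{Claim. The common neighbours of two adjacent vertices form a clique.}

Suppose that adjacent vertices $u,v$ have nonadjacent common neighbours $c_1,c_5$. Extend $c_5uc_1$ to a hole $C=uc_1c_2c_3c_4c_5$. Choose $x\in N(u)\setminus N[v]$ and $y\in N(v)\setminus N[u]$. Since there is no $C_4$, neither $x$ nor $y$ is adjacent to both $c_1$ and $c_5$. Say $x\not\sim c_1$. Then $xuc_1c_2c_3$ is taut, so it lies on a hole $xuc_1c_2c_3z$. Hence the walk
\[
W=y\,v\,u\,x\,z\,c_3\,c_2
\]
is taut. Its five middle vertices show that $v\not\sim c_3$. By Lemma~\ref{hole}, the neighbours of $v$ on $C$ are exactly $c_5,u,c_1$; in particular $v\not\sim c_2$. Now one of $yvc_1c_2c_3$ and $yvc_5c_4c_3$ is taut, so $y\not\sim c_3$. Thus $W$ violates \eqref{taut}, proving the claim.

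\medskip
Finally, suppose that $wc_0c_1$ is a triangle. Extend $c_0c_1$ to a hole $c_0c_1\dots c_5$, and choose $x\in N(w)\setminus N[c_0]$. The claim gives $w\not\sim c_2$, $w\not\sim c_5$ and $x\not\sim c_1$. So $xwc_0c_5c_4$ is taut, and therefore $x\not\sim c_4$. But then the taut walk $xwc_1c_2c_3c_4c_5$ violates \eqref{taut}.
\end{proof}

\section{A 7-hole gives a circular order}\label{seven}

When the vertices of a graph are placed around a circle, the \emph{arc} $[u,w]$ is the set of vertices met going clockwise from $u$ to $w$, including both ends. A graph is a \emph{circular interval graph} if its vertices can be placed so that, for every edge $uw$, at least one of $[u,w]$ and $[w,u]$ is a clique.

\begin{proposition}\label{order}
If $G\in\cG$ has a 7-hole, no clique cutset and no universal vertex, then $G$ is a circular interval graph and $\alpha(G)=3$.
\end{proposition}

\begin{proof}
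\textbf{Step 1.} \emph{For every 7-hole $C$ and every vertex $v$, the set $N[v]\cap C$ consists of three or four consecutive vertices of $C$.}

This is clear for $v\in C$. Let $U$ be the set of vertices adjacent to all of $C$, and $Z$ the set of vertices with no neighbour on $C$. For $v\notin C\cup U\cup Z$, Lemma~\ref{hole} lets us write $C=a_1\dots a_7$ so that the neighbours of $v$ on $C$ are $a_1,\dots,a_k$, with $1\le k\le4$. If $k\le2$, then $va_k\dots a_{k+5}$ is an induced $P_7$. So $k\in\{3,4\}$, and $Q_v=va_k\dots a_7$ is an induced path on $9-k$ vertices. It remains to show that $U=Z=\emptyset$.

Every vertex outside $Z$ has two nonadjacent neighbours on $C$. Hence each vertex of $U$ is adjacent to all other vertices outside $Z$. As no vertex is universal, it suffices to show that $Z=\emptyset$.

Suppose that $D$ is a component of $G[Z]$. The vertices outside $D$ with a neighbour in $D$ separate $D$ from $C$, so two of them, $u$ and $v$, are nonadjacent. Neither lies in $C\cup U\cup Z$. Each has four neighbours on $C$, since otherwise a vertex of $D$ extends $Q_u$ or $Q_v$ to an induced $P_7$. So they have a common neighbour $c\in C$. A shortest $u$--$v$ path with interior in $D$ forms a hole with $c$, so it has at least three interior vertices. The first two of these extend $Q_u$ to an induced $P_7$, a contradiction.

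\medskip\noindent\textbf{Step 2.} \emph{Types.}

Fix a 7-hole $C=c_0c_2c_4\dots c_{12}$, indexed by the even elements of $\Z_{14}$. By Step~1, each vertex $v$ has a unique \emph{type} $t\in\Z_{14}$ such that
\[
c_i\in N[v]\iff\text{$i$ and $t$ are at cyclic distance at most $3$.}
\]
The type is even if $|N[v]\cap C|=3$, and odd if $|N[v]\cap C|=4$. Let $X_t$ be the set of vertices of type $t$. A vertex of even type $s$ can be \emph{swapped in}: putting it in place of $c_s$ gives a 7-hole.

Let $u,v$ be distinct vertices whose types are at cyclic distance $d$. We claim:
\begin{enumerate}
\item[(a)] If $d\le2$, then $u\sim v$.
\item[(b)] If $u\sim v$, then $d\le4$, and if $d=4$ then both types are even.
\end{enumerate}
Suppose first that one of them, say $u$, has even type $s$, and swap it in. The set of positions of the hole occupied by $N[v]$ can change only at $s$. By Step~1, a change must remove an end from a run of four, so that $d=3$, or add an end to a run of three, so that $d=4$. For all other $d$, we have $u\sim v$ if and only if $c_s\in N[v]$. This gives (a) and (b).

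Now suppose that both types are odd. If $d\le2$, then $u,v$ have two nonadjacent common neighbours on $C$, so $u\sim v$. Otherwise, by symmetry, $u\in X_3$ and $v\in X_7\cup X_9$. An edge $uv$ would give the hole $uvc_{10}c_{12}c_0$ if $v\in X_7$, and the hole $uvc_{12}c_0$ if $v\in X_9$. This proves (a) and (b). We also have:
\begin{enumerate}
\item[(c)] A vertex of odd type $t$ cannot have non-neighbours in both $X_{t-3}$ and $X_{t+3}$.
\end{enumerate}
Indeed, two such non-neighbours are nonadjacent by (b), so both can be swapped in. The vertex then has only two neighbours on a 7-hole, contrary to Step~1.

\medskip\noindent\textbf{Step 3.} \emph{$\alpha(G)=3$.}

The hole gives $\alpha(G)\ge3$. Suppose that there is a stable set of size four. By (a), its types are pairwise at distance at least $3$. They are not all odd, since $4\cdot4>14$. Swapping in a vertex of even type and taking types with respect to the new hole, we may assume that the set contains $c_0$. The other three types then lie in $\{4,\dots,10\}$, so they are $4,7,10$. This contradicts (c).

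\medskip\noindent\textbf{Step 4.} \emph{The circular order.}

For $v\in X_t$, put
\[
F(v)=N(v)\cap(X_{t+3}\cup X_{t+4}),\qquad B(v)=N(v)\cap(X_{t-3}\cup X_{t-4}).
\]
Place $X_0,X_1,\dots,X_{13}$ clockwise around a circle, listing each $X_t$ in nondecreasing order of $|F(v)|-|B(v)|$. This construction is symmetric under reversing the circle, which exchanges $F$ and $B$. We first show that
\begin{equation}\label{nested}
\text{if $u$ precedes $v$ in $X_t$, then $F(u)\subseteq F(v)$.}
\end{equation}
Suppose that $y\in F(u)\setminus F(v)$. By (a), any $y'\in F(v)\setminus F(u)$ would give a hole $uyy'v$. So $|F(u)|>|F(v)|$. The ordering then forces $|B(u)|>|B(v)|$, so there is $x\in B(u)\setminus B(v)$. If $t$ is odd, then $x\in X_{t-3}$ and $y\in X_{t+3}$ by (b), and $v$ violates (c). If $t$ is even, then $x\not\sim y$ by (b), and $xuyc_{t+6}c_{t-6}$ is a 5-hole. This proves \eqref{nested}.

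By (b), the ends of any edge can be named $u,w$ so that the types along $[u,w]$ run from $t$ to $t+d$, where $0\le d\le4$. Let $v$ be an interior vertex of this arc. Then $v\sim w$, because one of the following holds.
\begin{itemize}
\item The types of $v$ and $w$ are at distance at most $2$, and (a) applies.
\item We have $v\in X_t$ and $d\ge3$. Then $w\in F(u)\subseteq F(v)$ by \eqref{nested}.
\item We have $v\in X_{t+1}$ and $d=4$. Then $t$ is even by (b), and $u,c_{t+4}$ are nonadjacent common neighbours of $v$ and $w$.
\end{itemize}
By symmetry, $v\sim u$. Applying the same conclusion to the edge $uv$ shows that $v$ is adjacent to every earlier vertex of $[u,w]$. Hence $[u,w]$ is a clique.
\end{proof}

\section{Counting and colouring on the circle}\label{circle}

Throughout this section, $G\in\cG$ is a circular interval graph with a 7-hole and with $\alpha(G)=3$. Put $n=|V(G)|$ and $\omega=\omega(G)$. A clique contains at most two vertices of the hole, so
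\begin{equation}\label{cover}
\text{$V(G)$ is not the union of three cliques.}
\end{equation}

\begin{lemma}\label{count}
$n\le\frac{11}{3}\omega$.
\end{lemma}

\begin{proof}
List the vertices clockwise as $v_i$ ($i\in\Z$), with $v_{i+n}=v_i$. Let $f(i)$ be the least $j>i$ such that $\{v_i,\dots,v_j\}$ is not a clique. Then $f$ is nondecreasing, $f(i+n)=f(i)+n$, and $f(i)\le i+\omega$.

The map induced by $f$ on the finite set $\Z_n$ has a cycle, say of length $p$. Let $\dots<x_0<x_1<\cdots$ be the integers whose residues lie on this cycle, so that $x_{i+p}=x_i+n$. The map $f$ permutes these integers and preserves their order. So there is an integer $q\ge1$ with $f(x_i)=x_{i+q}$ for all $i$. Applying $f$ a total of $p$ times gives
\begin{equation}\label{ratio}
qn=x_{pq}-x_0\le p\omega.
\end{equation}

Put $w_i=v_{x_i}$. For $i<j$, the vertices $v_k$ with $x_i\le k\le x_j$ form a clique exactly when $j-i<q$. So distinct vertices $w_i,w_j$ are adjacent exactly when $i$ and $j$ are at cyclic distance less than $q$ in $\Z_p$. We claim that
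\begin{equation}\label{pq}
5q-4\le p\le4q-1.
\end{equation}
If $p\ge4q$, then $\{w_0,w_q,w_{2q},w_{3q}\}$ is a stable set of size four, which is impossible. Suppose next that $p\le5r$, where $r=q-1$, and let $m=\lceil p/r\rceil\le5$. The vertices $w_0,w_r,\dots,w_{(m-1)r}$ cut the circle into $m$ cliques, so $m\ge4$ by \eqref{cover}. The cyclic gaps between their indices all equal $r$, except that the last may be any of $1,\dots,r$. Any two gaps therefore sum to at least $q$, so these vertices induce a $C_4$ or $C_5$. This proves \eqref{pq}.

By \eqref{pq}, $q\le3$. Now \eqref{ratio} gives $n/\omega\le p/q\le4-1/q\le11/3$.
\end{proof}

\begin{lemma}\label{colour}
Either $\chi(G)\le\lceil n/3\rceil$, or some stable set meets every maximum clique.
\end{lemma}

\begin{proof}
The \emph{length} of an arc is its number of vertices minus one, so an arc of length at least $\omega$ is not a clique. Three vertices cut the circle into three arcs whose lengths sum to $n$, and they form a stable set exactly when none of these arcs is a clique. Choose a stable set $S$ of size three that minimises the sum of the squares of the three lengths. Let $\ell$ be the largest length.

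Suppose first that $\ell>\omega$. If one of the arcs had length at most $\ell-2$, we could move the end it shares with a longest arc one step into that longest arc. The shortened arc would still have length at least $\omega$, and no other arc would lose a vertex. The triple would thus remain stable, with a smaller sum of squares. So all three lengths are $\ell$ or $\ell-1$. In particular they are all at least $\omega$, and $\ell=\lceil n/3\rceil$.

Colour each arc clockwise with $1,2,3,\dots$, omitting its last vertex. This colours every vertex once and uses $\ell$ colours. Two vertices of the same colour are at least $\omega$ steps apart in both directions, so they are nonadjacent.

Now suppose that $\ell\le\omega$, and that some maximum clique $K$ misses $S$. Each of the three arcs has fewer than $\omega$ interior vertices, so $K$ has vertices $x,y$ in different arcs. Name them so that $[x,y]$ is a clique. This arc contains some $s\in S$. Since $K$ is maximum, $s$ has a non-neighbour $z\in K$, and $z\notin[x,y]$. The arcs $[z,y]$ and $[x,z]$ both contain $s$ and $z$, so they are not cliques. As $z\sim y$ and $z\sim x$, the arcs $[y,z]$ and $[z,x]$ are cliques. Together with $[x,y]$ they cover $V(G)$, contrary to \eqref{cover}.
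\end{proof}

\section{Proof of Theorem~\ref{main}}

Let $G$ be a counterexample with the least number $n$ of vertices, and put $\omega=\omega(G)$. It has no clique cutset, since colourings of the two sides could be permuted to agree on the clique. No stable set $S$ meets every maximum clique, since otherwise
\[
\chi(G)\le1+\chi(G-S)\le1+\left\lceil\tfrac{11}{9}(\omega-1)\right\rceil\le\left\lceil\tfrac{11}{9}\omega\right\rceil.
\]
In particular, $G$ has no universal vertex. By Proposition~\ref{perfect}, it has a 7-hole. By Proposition~\ref{order}, it is a circular interval graph with $\alpha(G)=3$. Lemmas~\ref{colour} and~\ref{count} now give
\[
\chi(G)\le\left\lceil\tfrac n3\right\rceil\le\left\lceil\tfrac{11}{9}\omega\right\rceil,
\]
a contradiction.\qed

\paragraph{Remark (the extremal graph).}
If $q=3$ in \eqref{pq}, then $p=11$, and the vertices $w_i$ induce the square $C_{11}^2$ of the 11-cycle. This is the emerald of \cite{CHPS}. Replacing each of its vertices by a clique of size $t$ gives the known extremal examples in $\cG$. They have $11t$ vertices, $\alpha=3$ and $\omega=3t$, so $\chi\ge\lceil11\omega/9\rceil$. For graphs in $\cG$ with no induced $C_{11}^2$, we have $q\le2$ and hence $n\le7\omega/2$ in Lemma~\ref{count}. The same proof then gives $\chi\le\lceil7\omega/6\rceil$.

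\end{document}
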